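\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Int}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}

\title{Rounding to a Random Sample:\\ A Short Real-to-Integer Reduction for 3SUM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Fischer, Polak, and Schmidt [FOCS 2026] that Real 3SUM reduces to Integer 3SUM. Our reduction also loses less: it turns an $O(n^{2-\epsilon})$-time algorithm for integers into an $O(n^{2-\Omega(\epsilon)})$-time algorithm for reals, where the previous reduction gave $O(n^{2-\Omega(\epsilon^4)})$. We round all inputs to one generalized arithmetic progression, built from a random sample, and process them in the order of their rounding errors. The only substantial tool that we import is the LLL algorithm.
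\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{3SUM} problem we receive a set $A$ of $n$ numbers and look for $a,b,c\in A$ with $a+b+c=0$. Sorting and scanning does this in quadratic time, for integers and reals alike. The geometric applications that made the problem popular~\cite{GO95} naturally involve reals. Much of the later theory, however, rests on hashing~\cite{BDP08,Pat10}, which needs integers.

Chan, Vassilevska Williams, and Xu~\cite{CVX22} asked whether the real version can be reduced to the integer version. Fischer, Polak, and Schmidt~\cite{FPS26a} showed that it can: time $O(n^{2-\epsilon})$ for Integer 3SUM implies time $O(n^{2-\Omega(\epsilon^4)})$ for Real 3SUM. Their proof chains two reductions, with Real Convolution 3SUM in the middle. Besides the Frank--Tardos theorem~\cite{FT87}, it uses approximate additive energy, a decomposition into three levels of popularity, two procedures for separating scales, and a version of Fredman's trick. We give a direct reduction that needs none of these additions and has a better dependence on~$\epsilon$.

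\begin{theorem}[Real-to-Integer Reduction for 3SUM]\label{thm:main}
Suppose that Integer 3SUM has an $O(n^{2-\epsilon})$-time algorithm, for a constant $0<\epsilon\le 1$. Then Real 3SUM has a randomized $O(n^{2-\Omega(\epsilon)})$-time algorithm in the comparison-addition model, which uses the integer algorithm as a black box. The constant in $\Omega(\epsilon)$ is absolute.
\end{theorem}

No algorithm has $\epsilon>1$, so this contains the bound of~\cite{FPS26a}.

\paragraph{Related Work.}
Alman and Vassilevska Williams~\cite{AV26} have recently presented truly subquadratic algorithms for both versions of 3SUM; see also~\cite{CIMY26}. Read as a bare implication, Theorem~\ref{thm:main} follows from their $O(n^{1.998})$ bound for reals. That argument provides no reduction, and we use nothing from this line of work. The reduction below applies to an arbitrary Integer 3SUM oracle and involves no fast matrix multiplication. Its constant is small, and we do not claim a new running time record.

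The framework of~\cite{FPS26a} has since been extended to APSP and Exact Triangle~\cite{FPS26b}. Fischer and Schmidt~\cite{FS26} found a simple real-to-integer reduction for \emph{Preprocessed} 3SUM. It begins by listing all solutions in quadratic time, so it does not apply to our setting.

\subsection{Computational Model}\label{sec:model}

As in~\cite{FPS26a}, the \emph{comparison-addition} model is a word RAM with $O(\log n)$-bit words that can also add and compare reals. There is no floor function.

Every real in our algorithm is a rational linear combination of input numbers. We store it as a list of coefficients, and call the bit length of this list its \emph{description length}. Subtraction and multiplication by rationals only change the list. To determine the sign of a combination, we clear denominators, move the negative terms to the other side, build both sides by repeated doubling, and compare them. This takes time polynomial in the description length.

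These sign tests are our only access to the input. The reduction therefore also runs in the \emph{realistic} comparison-addition model of~\cite{FPS26a}, whose only real operation is such a test, at such a cost. On integer inputs a word RAM can simulate that model, so we recover their equivalence as well.

\begin{corollary}[Equivalence]
Integer 3SUM has a truly subquadratic randomized algorithm on the word RAM exactly if Real 3SUM has one in the realistic comparison-addition model.
\end{corollary}

\subsection{Technical Overview}\label{sec:overview}

We keep the basic plan of~\cite{FPS26a}: approximate the inputs by combinations of a few generators, apply the method of Frank and Tardos to the generators only, and use the integer algorithm to list approximate solutions. Three ideas make the plan short to carry out. Below, $K$ is a small power of~$n$.

\subsubsection*{Idea 1: One Scale per Element}
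We do not look for a precision that suits the whole input. Instead, each $a\in A$ has its own scale $\Delta(a)$, the least error at which $a$ has $n/K$ disjoint approximate solutions. We show that a \emph{single} random sample of $K^2$ inputs generates almost every $a$ up to an error of $2n\Delta(a)$. The scales appear only in the analysis and are never computed.

For exact solutions, the underlying fact is a bound of Shkredov and Yekhanin on the dimension of the set of popular differences~\cite[Theorem~3.1]{SY11}. We use their bipartite graph, together with a Bor\r{u}vka-style doubling argument like the one behind the subset sum covers of~\cite{FPS26a}. Inserting the elements by increasing scale lets this argument handle all scales at once. The passage to a random sample is the familiar leave-one-out argument, as used for $k$-SUM by Kane, Lovett, and Moran~\cite{KLM19}.

\subsubsection*{Idea 2: Rounding to a Lacunary Progression}
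The decomposition of Frank and Tardos~\cite{FT87} places all short integer combinations of the sample in a generalized arithmetic progression $P$ whose steps decrease very quickly. Such a progression is sorted lexicographically by its coefficients. So although we cannot round to $\Int$, we \emph{can} round any real to $P$, by binary search. In particular, we never have to discover how an input is generated by the sample.

\subsubsection*{Idea 3: Sorting by Rounding Error}
Sort $A$ by distance to $P$ and cut it into groups. Solutions with two elements in the same group are found by brute force. In any other solution, some threshold $\tau$ separates the error of one element $a$ from the smaller errors of $b$ and $c$. This helps us twice. Since $b$ and $c$ are close to $P$, the element $a=-b-c$ is close to $P+P$, and so all three can be turned into integers with precision well below $\tau/n$. Since $a$ is far from $P$, Idea~1 says that $\Delta(a)\ge\tau/2n$ for almost all such $a$, and so this precision leaves few false positives.

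\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Let $[\pm N]=\{-N,\dots,N\}$, and let $x=y\pm\Delta$ stand for $|x-y|\le\Delta$. For a finite set $X$ of reals, $\dist(x,X)=\min_{y\in X}|x-y|$. Logarithms have base $2$, and $\tilde O$ hides factors polylogarithmic in $n$. Throughout, $A$ is the real input and $n=|A|$ is sufficiently large. For a sequence $S=(s_1,\dots,s_d)$ of reals we put
\[
  \Span(S)=\Big\{\sum_{i=1}^d\lambda_is_i \;:\; \lambda\in\Int^d,\ \|\lambda\|_1\le 2n\Big\}.
\]

\subsection{Problems}
\begin{problem}[Real 3SUM]
The input is a set $A$ of $n$ reals. The question is whether it has a \emph{solution}, that is, a triple $(a,b,c)\in A^3$ with $a+b+c=0$.
\end{problem}

\begin{problem}[Integer 3SUM]
The same question, for a set of $n$ integers of absolute value $n^{O(1)}$.
\end{problem}

A solution may repeat an element; the variant that forbids this is equivalent by standard reductions. If the assumed integer algorithm is randomized, we repeat each call $O(\log n)$ times and take the majority, so that with high probability all its answers are right.

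\section{Rounding Toolkit}\label{sec:toolkit}

We show that a random sample approximates most inputs (Section~\ref{sec:sample}), that its span lies in a progression to which we can round (Section~\ref{sec:lacunary}), and that numbers near this progression can be hashed to integers (Section~\ref{sec:hash}).

\subsection{Covering by a Random Sample}\label{sec:sample}

Fix an integer $1\le K\le n$, and let $m=\lceil n/K\rceil$.

\begin{definition}[Scale]
A \emph{$\Delta$-matching} for $a\in A$ is a set of pairs $(b,c)\in A^2$ with $a+b+c=0\pm\Delta$, no two of which have the same first entry or the same second entry. The \emph{scale} $\Delta(a)$ is the least $\Delta\ge0$ for which $a$ has a $\Delta$-matching of size $m$. A sequence $S$ \emph{covers} $a$ if
\[
  \dist(a,\Span(S))\le 2n\,\Delta(a).
\]
\end{definition}

\begin{lemma}[Few Generators Suffice]\label{lem:generators}
In every finite sequence of elements of $A$, all but at most $2K\log(2n)$ entries are covered by the sequence of the other entries.
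\end{lemma}
\begin{proof}
Order the entries $s_1,s_2,\dots$ by nondecreasing scale. We grow a bipartite graph, initially without edges, on two copies of $A$. The left copy of $b$ has \emph{value} $b$, and the right copy of $c$ has value $-c$. In step $i$ we add the $m$ edges of a $\Delta(s_i)$-matching for $s_i$. Along each of them, the right value minus the left value is $s_i\pm\Delta(s_i)$. There are two cases.
\begin{enumerate}
\item \emph{Some new edge joins two vertices that were already connected.} Take a simple path of old edges between them. It has fewer than $2n$ edges, and each of these changes the value by $s_j$ or $-s_j$ for some $j<i$, up to an error of $\Delta(s_j)\le\Delta(s_i)$. Comparing the path with the new edge shows that $s_i$ is within $2n\Delta(s_i)$ of a signed sum of fewer than $2n$ earlier entries. So $s_i$ is covered.
\item \emph{Every new edge joins two different old components.} For each new edge, mark the endpoint whose old component is smaller, breaking ties arbitrarily. The edges form a matching, so we mark $m$ distinct vertices. The component of each marked vertex at least doubles in this step.
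\end{enumerate}
Each of the $2n$ vertices is marked at most $\log(2n)$ times. Hence the second case occurs at most $2n\log(2n)/m\le 2K\log(2n)$ times.
\end{proof}

\begin{corollary}[Random Samples Cover]\label{cor:sample}
Let $S$ consist of $d$ independent uniform samples from $A$. The expected number of elements of $A$ that $S$ does not cover is at most $2nK\log(2n)/d$.
\end{corollary}
\begin{proof}
Append one more uniform sample $a$ to $S$. By Lemma~\ref{lem:generators} and the symmetry of the $d+1$ entries, $a$ is not covered by the others with probability at most $2K\log(2n)/(d+1)$.
\end{proof}

\subsection{Lacunary Progressions}\label{sec:lacunary}

\begin{definition}[Lacunary Progression]
Let $\beta_1,\dots,\beta_k$ be positive reals and $N_1,\dots,N_k$ positive integers with $N_{j+1}\beta_{j+1}\le\beta_j/20$ for all $j<k$. We call
\[
  P=\Big\{\sum_{j=1}^k x_j\beta_j \;:\; x_j\in[\pm N_j]\Big\}
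\]
a \emph{lacunary progression}, and we call the $x_j$ \emph{digits}. The set $2P=P+P$ is obtained by allowing $x_j\in[\pm2N_j]$.
\end{definition}

The definition gives $\sum_{i>j}N_i\beta_i\le\beta_j\,(20^{-1}+20^{-2}+\cdots)=\beta_j/19$. Since $6/19<1/2$, we obtain the following.

\begin{observation}[Leading Digit]\label{obs:lead}
Let $y=\sum_i y_i\beta_i$ with $y_i\in[\pm6N_i]$, and let $y_j$ be the first nonzero digit. Then $y$ has the sign of $y_j$, and $|y|>\beta_j/2$.
\end{observation}

Applied to differences, this shows that $P$ and $2P$ are ordered lexicographically by their digits. Thus we can \emph{round}: given a real $x$, binary search over the digit vectors finds a nearest point of $P$, or of $2P$, with $O(1+\sum_j\log(2N_j))$ sign tests.

To construct a progression we use simultaneous Diophantine approximation.

\begin{theorem}[{Lenstra, Lenstra, Lov\'asz~\cite[Proposition~1.39]{LLL82}}]\label{thm:lll}
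Given rationals $y_1,\dots,y_d$ and a rational $0<\eta<1$, one can find in polynomial time integers $q,p_1,\dots,p_d$ such that $1\le q\le2^{d(d+1)/4}\eta^{-d}$ and $|qy_i-p_i|\le\eta$ for all $i$.
\end{theorem}

The next lemma is the Frank--Tardos decomposition~\cite{FT87} in our language. We prove it to check that it fits the model; the binary search in the proof is taken from~\cite{FPS26a}, who follow~\cite{Eis10}.

\begin{lemma}[Enclosing Progression]\label{lem:progression}
Given a sequence $S$ of $d$ input reals, we can compute in time $(d\log n)^{O(1)}$ the parameters $\beta_j,N_j$ of a lacunary progression $P\supseteq\Span(S)$. They have total description length $(d\log n)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\theta=1/(40n)$ and $Q=2^{d^2}(2/\theta)^d$. Start with the vector $\alpha=S$, and do the following for $j=1,2,\dots$ until $\alpha=0$. Let $w_j=\|\alpha\|_\infty$. Approximate each $\alpha_i/w_j\in[-1,1]$ by a rational, with error at most $\theta/(2Q)$. This is a binary search that compares $\alpha_i$ with rational multiples of $w_j$. Applying Theorem~\ref{thm:lll} to these rationals with $\eta=\theta/2$ yields an integer $1\le q_j\le Q$ and a vector $p^{(j)}\in\Int^d$ with
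\begin{equation}\label{eq:approx}
  \big\|q_j\alpha/w_j-p^{(j)}\big\|_\infty\le\theta .
\end{equation}
Set $\beta_j=w_j/q_j$ and $N_j=2nq_j$, and replace $\alpha$ by $\alpha-\beta_jp^{(j)}$.

\paragraph{Correctness.}
As $\theta<1$, inequality~\eqref{eq:approx} forces $\|p^{(j)}\|_\infty\le q_j$. It also forces $p^{(j)}_i=q_j\alpha_i/w_j$ whenever $\alpha_i\in\{0,w_j,-w_j\}$. So zero coordinates stay zero and a largest coordinate becomes zero, and we stop after $k\le d$ steps. At that point $S=\sum_j\beta_jp^{(j)}$. If $\|\lambda\|_1\le2n$, then $\sum_i\lambda_is_i$ has digits $\langle\lambda,p^{(j)}\rangle\in[\pm N_j]$, so $\Span(S)\subseteq P$. Finally, \eqref{eq:approx} gives $w_{j+1}\le\theta\beta_j$, and hence $N_{j+1}\beta_{j+1}=2nw_{j+1}\le\beta_j/20$.

\paragraph{Running Time.}
By induction, after step $j$ each $\alpha_i$ is a combination of the entries of $S$ whose coefficients have absolute value at most $2^j$ and common denominator $q_1\cdots q_j$. All description lengths, and the time per step, are therefore polynomial in $d$ and $\log Q=(d\log n)^{O(1)}$.
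\end{proof}

\subsection{Hashing Near a Progression}\label{sec:hash}

In the next lemma it is important that property~(i) constrains only two of the three elements.

\begin{lemma}[Hashing to Integers]\label{lem:hash}
Let $P$ be as in Lemma~\ref{lem:progression}, and let $\tau\ge0$ have description length $(d\log n)^{O(1)}$. In randomized time $n(d\log n)^{O(1)}$ we can compute a set $D\subseteq A$, a function $h\colon D\to\{0,\dots,2n^6\}$, and a set $\Lambda$ of nine integers such that:
\begin{enumerate}[label=(\roman*)]
\item Every solution $(a,b,c)$ with $\dist(b,P)\le\tau$ and $\dist(c,P)\le\tau$ lies in $D^3$ and satisfies $h(a)+h(b)+h(c)\in\Lambda$.
\item With probability $1-(d\log n)^{O(1)}/n^3$, all $a,b,c\in D$ with $h(a)+h(b)+h(c)\in\Lambda$ satisfy $|a+b+c|\le\tau/(4n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Round each $x\in A$ to a nearest point $\hat x=\sum_jx_j\beta_j$ of $2P$, and let $D=\{x\in A:|x-\hat x|\le2\tau\}$. The steps larger than $12\tau$ are $\beta_1,\dots,\beta_\ell$, for some $\ell\ge0$. For $x\in D$ we keep the first $\ell$ digits and collect everything else in the remainder
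\[
  r(x)=x-\sum_{j=1}^{\ell}x_j\beta_j .
\]
Put $\delta=\tau/(10n)$ and $Z=10n\,(2+24\sum_jN_j)$. Then $|r(x)|\le2\tau+\sum_{j>\ell}2N_j\cdot12\tau\le Z\delta$, so binary search finds an integer $x_0\in[\pm Z]$ with $r(x)=x_0\delta\pm\delta/2$. If $\tau=0$, we take $x_0=0$. Define
\[
  \phi(x)=\sum_{j=0}^{\ell}x_j\,(10Z)^j ,
\]
an integer with $(d\log n)^{O(1)}$ bits. Draw a random prime $p\in[n^6,2n^6]$, let $h(x)=\phi(x)\bmod p$, and let $\Lambda$ consist of the integers in $[0,3p)$ that are congruent to $-1$, $0$, or $1$ modulo $p$.

For $a,b,c\in D$ write $\sigma_j=a_j+b_j+c_j$. Since $|\sigma_j|\le3Z$, we have
\begin{equation}\label{eq:digits}
  |\phi(a)+\phi(b)+\phi(c)|\le1
  \quad\iff\quad
  \sigma_1=\dots=\sigma_\ell=0\ \text{ and }\ |\sigma_0|\le1 .
\end{equation}
Moreover, whenever $\sigma_1=\dots=\sigma_\ell=0$,
\begin{equation}\label{eq:rem}
  a+b+c=r(a)+r(b)+r(c)=\sigma_0\delta\pm\tfrac32\delta .
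\end{equation}

\paragraph{Property (i).}
We have $b,c\in D$ because $P\subseteq2P$. Since $P=-P$, the element $a=-b-c$ is within $2\tau$ of $2P$, so $a\in D$ too. It follows that $|\hat a+\hat b+\hat c|\le6\tau$. The digits of this sum are $\sigma_j\in[\pm6N_j]$. If one of $\sigma_1,\dots,\sigma_\ell$ were nonzero, Observation~\ref{obs:lead} would give $|\hat a+\hat b+\hat c|>\beta_\ell/2>6\tau$. So they all vanish. Now $|\sigma_0|\le1$, by~\eqref{eq:rem} if $\tau>0$ and by our choice if $\tau=0$. By~\eqref{eq:digits}, $h(a)+h(b)+h(c)\in\Lambda$.

\paragraph{Property (ii).}
There are at most $3n^3$ nonzero integers of the form $\phi(a)+\phi(b)+\phi(c)-t$ with $t\in[\pm1]$. Each has $(d\log n)^{O(1)}$ prime divisors, while $p$ is uniform among $\Omega(n^6/\log n)$ primes. With the stated probability, $p$ divides none of them. In that event $h(a)+h(b)+h(c)\in\Lambda$ implies $|\phi(a)+\phi(b)+\phi(c)|\le1$, and then \eqref{eq:digits} and~\eqref{eq:rem} give $|a+b+c|\le\frac52\delta=\tau/(4n)$.
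\end{proof}

\section{Reduction from Real 3SUM to Integer 3SUM}\label{sec:reduction}

In this section we assume an $O(n^{2-\epsilon})$-time algorithm for Integer 3SUM, with $0<\epsilon\le1$.

\subsection{From Deciding to Listing}

A crude form of the standard listing reduction (see~\cite{VW18,LVWW16}) is enough for us.

\begin{lemma}[Listing]\label{lem:listing}
Let $U,V,W$ be sets of at most $n$ integers and let $t$ be an integer, all of absolute value $n^{O(1)}$. Let $g$ be an integer with $n^{\Omega(1)}\le g\le n$. The triples $(u,v,w)\in U\times V\times W$ with $u+v+w=t$ can be listed one at a time so that, for every $T$, the first $T$ of them (or all, if there are fewer) take time $\tilde O(n^2/g^\epsilon+g^2T)$.
\end{lemma}
\begin{proof}
Sort each set and cut it into blocks of $g$ consecutive elements, the last one possibly shorter. The \emph{range} of a triple of blocks is the interval from the sum of their minima to the sum of their maxima. The triples of blocks fall into $O((n/g)^2)$ diagonals $(i,j,k),(i+1,j+1,k+1),\dots$, and along a diagonal the ranges are disjoint and increasing. So each diagonal has at most one range containing $t$, and binary search finds it.

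For each such triple of blocks $U',V',W'$, run the decision algorithm on the set $(U'+M)\cup(V'+3M)\cup(W'-t-4M)$, for a sufficiently large $M=n^{O(1)}=g^{O(1)}$. This tells us whether $t\in U'+V'+W'$. If so, list the triples in these blocks by brute force, in time $\tilde O(g^2)$. The calls take total time $\tilde O((n/g)^2g^{2-\epsilon})$, and every brute-force search outputs at least one triple.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a small absolute constant $\gamma>0$, fixed below, let
\[
  g=\lceil n^\gamma\rceil,\qquad K=g^3,\qquad d=K^2,\qquad R=\lceil g^{\epsilon/2}\rceil .
\]
To \emph{test} a pair $(a,b)$ means to look for $-a-b$ in a sorted copy of $A$, in time $O(\log n)$. The algorithm stops with ``yes'' as soon as a test succeeds, and answers ``no'' if none does.
\begin{enumerate}
\item Draw a sequence $S$ of $d$ independent uniform samples from $A$, and compute $P\supseteq\Span(S)$ by Lemma~\ref{lem:progression}.
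\item Sort $A$ by increasing $\dist(x,P)$, and cut it into consecutive groups $A_1,\dots,A_R$ of size $O(n/R)$.
\item Test all pairs $(a,b)$ with $a$ and $b$ in the same group.
\item For $i=2,\dots,R$, let $B=A_1\cup\dots\cup A_{i-1}$ and $\tau=\max_{x\in B}\dist(x,P)$. Compute $D,h,\Lambda$ by Lemma~\ref{lem:hash}, and form the buckets $B_v=\{x\in B\cap D:h(x)=v\}$. For each $t\in\Lambda$, use Lemma~\ref{lem:listing} to list the triples
\[
  (u,v,w)\in h(A_i\cap D)\times h(B\cap D)\times h(B\cap D)\quad\text{with}\quad u+v+w=t .
\]
Whenever a triple is listed, test all pairs $(a,b)$ where $a\in A_i\cap D$ has $h(a)=u$ and $b$ lies in the smaller of the buckets $B_v$ and $B_w$.
\end{enumerate}

\paragraph{Correctness.}
A ``yes'' is always right. Conversely, take a solution $(a,b,c)$, named so that the group $A_i$ of $a$ is the latest of the three. If $b$ or $c$ also lies in $A_i$, then Step~3 succeeds. Otherwise $b,c\in B$ in round $i$ of Step~4. By Lemma~\ref{lem:hash}\,(i), the triple $(h(a),h(b),h(c))$ is listed. We then test $(a,b)$ or $(a,c)$, and succeed.

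\paragraph{Number of Tests.}
By Corollary~\ref{cor:sample} and Markov's inequality, with probability at least $3/4$ the sample leaves only $\tilde O(n/K)$ elements uncovered. With probability $1-o(1)$, the conclusion of Lemma~\ref{lem:hash}\,(ii) holds in all rounds. Assume both events, and fix a round $i$ and a target $t$. We claim that we perform at most $T=\tilde O(n^2/K)$ tests for them.

If $\tau=0$, then Lemma~\ref{lem:hash}\,(ii) shows that the very first test succeeds. So let $\tau>0$, and fix $a\in A_i\cap D$. The number of tests for $a$ is at most
\[
  \mu(a)=\sum_{v+w=t-h(a)}\min\{|B_v|,|B_w|\}.
\]
For each term of this sum, match $\min\{|B_v|,|B_w|\}$ elements of $B_v$ with as many elements of $B_w$. Different terms have different $v$ and different $w$. By Lemma~\ref{lem:hash}\,(ii), the resulting pairs therefore form a $\frac{\tau}{4n}$-matching for $a$ of size $\mu(a)$. In particular, $\mu(a)\le n$. If $S$ covers $a$, then the order of the groups gives
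\[
  \tau\le\dist(a,P)\le\dist(a,\Span(S))\le2n\,\Delta(a).
\]
Thus $\frac{\tau}{4n}<\Delta(a)$, and $\mu(a)<\lceil n/K\rceil$ by the definition of the scale. Summing over covered and uncovered elements gives at most $n\cdot\lceil n/K\rceil+\tilde O(n/K)\cdot n=\tilde O(n^2/K)$ tests, as claimed.

\paragraph{Running Time.}
Every listed triple causes at least one test. By Lemma~\ref{lem:listing}, listing and testing in one round therefore take time
\[
  \tilde O\big(n^2/g^\epsilon+g^2\cdot n^2/K\big)=\tilde O\big(n^2/g^\epsilon\big).
\]
Step~3 takes time $\tilde O(n^2/R)$. Steps~1 and~2 and all calls to Lemma~\ref{lem:hash} take time $Rn(d\log n)^{O(1)}=\tilde O(ng^C)$, for an absolute constant $C\ge6$. Choose $\gamma=1/(2C)$, which also ensures $K\le n$. The total time is
\[
  \tilde O\big(ng^C+n^2/R+Rn^2/g^\epsilon\big)
  =\tilde O\big(n^{3/2}+n^{2-\gamma\epsilon/2}\big)
  =O\big(n^{2-\Omega(\epsilon)}\big).
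\]
This bound holds with probability at least $2/3$, and a run that finishes gives the right answer. We restart any run that exceeds the bound. With high probability, $O(\log n)$ runs suffice.
\end{proof}

\end{document}
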